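\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\var}[1]{\mathbf{#1}}
\newcommand{\Qsol}{Q_{\mathrm{sol}}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\dee}{d}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spl}{SL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\card}{Card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
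\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Solvable closures and Sch\"utzenberger groups]{Solvable closures in free groups and solvable quotients of Sch\"utzenberger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated subgroup of a free group is either closed in the prosolvable topology or has a closure of strictly smaller rank. In particular, every compressed subgroup is closed. We use this to show that the Sch\"utzenberger group of an arbitrary primitive substitution has the same rank as its maximal prosolvable quotient, and that it is free profinite exactly when this quotient is free prosolvable. All these statements become false if solvable groups are replaced by nilpotent ones. Along the way, we prove that the mapping torus of a substitution which is injective on the free group is residually a finite solvable group. We also answer a question of Goulet-Ouellet on the simple quotients of a perfect $\omega$-presented group.
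\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Almeida attached to every minimal shift space a maximal subgroup of a free profinite monoid, its \emph{Sch\"utzenberger group} \cite{Almeida2007}. For the shift space of a primitive aperiodic substitution, Almeida and Costa identified this group with the image of the $\omega$-power of an endomorphism of a free profinite group \cite{Almeida2013}. Goulet-Ouellet called such images \emph{$\omega$-presented}, and computed their pronilpotent quotients from the incidence matrix \cite{GO2022b}. His computation also shows how much the nilpotent quotients miss. The Sch\"utzenberger group of the Thue--Morse substitution has rank 3, but its nilpotent quotients are 2-generated. A unimodular substitution always has a free pronilpotent quotient, whether or not its Sch\"utzenberger group is free. In this paper we prove that, as far as rank and freeness are concerned, the solvable quotients miss nothing.

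The first obstacle is that the prosolvable topology of a free group is poorly understood. Closures of finitely generated subgroups can be computed in the pro-$p$ and pronilpotent topologies \cite{RZ1994,MSW2001}. The corresponding problem for the prosolvable topology has been open since those papers; see \cite{MST2024} for the case of bounded derived length. Ribes and Zalesskii showed that taking the closure does not increase the rank. In \S\ref{s:closure} we prove that \emph{it strictly decreases the rank, unless the subgroup is already closed} (Theorem~\ref{t:closure}). This determines the closure of every compressed subgroup, and in particular of every 2-generated subgroup. The reason is that an endomorphism of a free group is an automorphism as soon as it is onto in every finite Abelian-by-nilpotent quotient (Theorem~\ref{t:dense}). We do not obtain an algorithm for arbitrary subgroups.

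The second obstacle is that an $\omega$-presented group may have no solvable quotients at all, as the perfect example of \cite[\S3.5]{GO2022b} shows. In \S\ref{s:omega} we introduce a version of the derived series adapted to an endomorphism, and we show that the finite solvable quotients see all that this series sees. In \S\ref{s:max} we prove that for a substitution, the series sees every element of the free group that is not eventually killed (Theorem~\ref{t:positive}). This gives our main result: \emph{the Sch\"utzenberger group of a primitive substitution has the same rank as its maximal prosolvable quotient, and it is free if and only if this quotient is free prosolvable} (Theorem~\ref{t:main}). Nothing is assumed about the incidence matrix. The closest earlier result is the freeness test of \cite[Theorem~4.1]{GO2022a}, which requires a non-singular matrix and uses all finite quotients. Theorem~\ref{t:positive} also has a consequence for mapping tori (Corollary~\ref{c:torus}), which were shown to be residually finite by Borisov and Sapir \cite{BS2005}. In \S\ref{ss:perfect} we answer the question left open in \cite[\S3.5]{GO2022b}.

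Several ideas are borrowed. The specialization of Malcev--Neumann series in \S\ref{ss:matrices} goes back to Eizenbud and Lichtman \cite{EL1987}, and the passage from Jacobians to automorphisms to Birman \cite{Birman1973}. Theorem~\ref{t:dense} is analogous to the detection of product sutured manifolds by solvable quotients, due to Friedl and Vidussi \cite{FV2011}. In \S\ref{ss:periodic} we use towers of covers in the manner of Agol \cite{Agol2008} and Kielak \cite{Kielak2020}, extreme points in the manner of Bowditch \cite{Bowditch2000}, and an elementary form of the quasi-fixed points of \cite{BS2005}. The link between positivity and residual solvability appears in Baumslag's work on one-relator groups \cite{Baumslag1971}. Finally, \S\ref{ss:rank} depends on Jaikin-Zapirain's characterization of compressed subgroups \cite{JZ2024}.

\section{The prosolvable topology of a free group}
\label{s:closure}

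Throughout the paper, $A$ is a finite set and $F$ is the free group on $A$. After fixing notation, we prove a criterion for the invertibility of matrices over the group algebra of $F$ and apply it to closures of subgroups.

\subsection{Fox derivatives}
\label{ss:fox}

We recall some standard facts \cite{Fox1953}. For $w\in F$, let $\nabla w=(\partial w/\partial a)_{a\in A}$ be the row vector over $\zz[F]$ determined by
\begin{equation*}
w-1=\sum_{a\in A}\frac{\partial w}{\partial a}(a-1).
\end{equation*}
Let $V$ be a left $F$-module. A \emph{derivation} is a map $\delta\from F\to V$ such that $\delta(xy)=\delta(x)+x\delta(y)$. Its values on $A$ can be chosen freely, and then $\delta(w)=\sum_a(\partial w/\partial a)\delta(a)$.

If $U$ is a normal subgroup of $F$, then $U$ is the fundamental group of the Cayley graph of $F/U$. The image of $\nabla w$ in $\zz[F/U]^A$ is the 1-chain traced by $w$ in this graph. Hence an element $u\in U$ belongs to $[U,U]$ if and only if $\nabla u$ vanishes in $\zz[F/U]^A$.

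The \emph{Jacobian} of an endomorphism $\varphi$ of $F$ is the matrix $J$ with rows $\nabla\varphi(a)$, $a\in A$. Writing $J_k$ for the Jacobian of $\varphi^k$, the chain rule gives
\begin{equation}\label{e:chain}
\nabla\varphi^k(w)=\varphi^k(\nabla w)J_k,\qquad J_{k+1}=\varphi(J_k)J=\varphi^k(J)J_k.
\end{equation}

\subsection{Inverting matrices in nilpotent quotients}
\label{ss:matrices}

Let $\gamma_c$ be the $c$th term of the lower central series of $F$. The groups $\gamma_c/\gamma_{c+1}$ are free Abelian and $\bigcap_c\gamma_c=1$. Order each of these Abelian groups, and call $g\in\gamma_c\setminus\gamma_{c+1}$ positive when its image is. This defines a bi-invariant total order on $F$. It induces an order on each $F/\gamma_c$, for which the quotient map is non-decreasing.

Given an ordered group $\Gamma$ and a field $\kk$, the formal series on $\Gamma$ with well-ordered support form a division ring $\kk((\Gamma))$. We need two facts from the proof of this theorem of Malcev and Neumann \cite[\S13.2]{Passman1977}. If $X,Y\subseteq\Gamma$ are well-ordered, then each element of $\Gamma$ can be written as $xy$, with $x\in X$ and $y\in Y$, in only finitely many ways. If moreover $X$ consists of positive elements, then each element of $\Gamma$ lies in only finitely many of the sets $X^m$.

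\begin{proposition}\label{p:invert}
Let $\kk$ be a field and $X$ be a square matrix over $\kk[F]$. If $X$ is invertible over $\kk[F/\gamma_c]$ for every $c$, then $X$ is invertible over $\kk[F]$.
\end{proposition}

\begin{proof}
Let $S_c$ be the set of series in $\kk((F))$ whose support meets each coset of $\gamma_c$ in a finite set. By the first fact above, applied in $F/\gamma_c$, the set $S_c$ is a ring and summation over cosets is a ring homomorphism $\sigma_c\from S_c\to\kk((F/\gamma_c))$. We have $\kk[F]\subseteq S_c\subseteq S_{c+1}$. Let $S=\bigcup_cS_c$. Since $\bigcap_c\gamma_c=1$, for all $f\in S$ and $g\in F$,
\begin{equation}\label{e:limit}
f(g)=\sigma_c(f)(g\gamma_c)\quad\text{for all sufficiently large $c$.}
\end{equation}

We claim that $S$ is a division ring. Let $f\in S$ be non-zero and let $g$ be the least element of its support. Choose $c$ such that $f\in S_c$ and $g$ is the only element of the support in $g\gamma_c$. Then $f=f(g)g(1-h)$, where $h\in S_c$ and the support of $h$ maps to a well-ordered set of positive elements of $F/\gamma_c$. By the second fact, each coset of $\gamma_c$ meets the support of only finitely many powers $h^m$. Hence $(1-h)^{-1}=\sum_mh^m$ belongs to $S_c$, which proves the claim.

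Let $B_c$ be the inverse of $X$ over $\kk[F/\gamma_c]$. If $v$ is a row vector over $S$ with $vX=0$, then $\sigma_c(v)=0$ for all large $c$, so $v=0$ by \eqref{e:limit}. Thus $X$ has an inverse $B$ over $S$, and $\sigma_c(B)=B_c$ for all large $c$. By \eqref{e:limit}, the coefficient of $B$ at $g\in F$ is the eventual value of $B_c(g\gamma_c)$.

This description of $B$ does not involve the order. We may therefore repeat the argument with the opposite order, and we obtain the same matrix of coefficients. The supports of the entries of $B$ are then well-ordered for two opposite orders, so they are finite.
\end{proof}

\subsection{Dense subgroups and closed subgroups}
\label{ss:closed}

For a prime $q$, let $\var{N}_q$ be the pseudovariety of finite groups that have an elementary Abelian normal $q$-subgroup with nilpotent quotient.

\begin{theorem}\label{t:dense}
Let $q$ be a prime and $H$ be a subgroup of $F$ of rank at most $\card(A)$. If $H$ maps onto every quotient of $F$ that belongs to $\var{N}_q$, then $H=F$.
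\end{theorem}

\begin{proof}
Write $H=\varphi(F)$ for an endomorphism $\varphi$, and view the Jacobian $J$ of $\varphi$ as a matrix over $\ff_q[F]$. Fix $c$ and let $R=\ff_q[F/\gamma_c]$. Suppose that the rows of $J$ generate a proper submodule of the left module $R^A$. Then there is a non-zero homomorphism from $R^A$ to a simple module $V$ that kills these rows. In other words, there is a non-zero derivation $\delta\from F\to V$ which vanishes on $H$.

By a theorem of P.~Hall \cite{Hall1959}, every simple module of a finitely generated nilpotent group over a finite field is finite. So $F$ acts on $V$ through a finite nilpotent group $Q$, and $x\mapsto(\delta(x),\bar x)$ is a homomorphism from $F$ to $V\rtimes Q\in\var{N}_q$. It maps $H$ into $Q$, but it does not map $F$ into $Q$. This contradicts the hypothesis.

Therefore $J$ has a left inverse over $R$, which is an inverse because $R$ embeds in a division ring. By Proposition~\ref{p:invert}, $J$ is invertible over $\ff_q[F]$. It follows that the elements $\varphi(a)-1$ generate the augmentation ideal of $\ff_q[F]$ as a left ideal. The permutation module $\ff_q[F/H]$ then has dimension 1, so $H=F$.
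\end{proof}

The \emph{prosolvable topology} of $F$ is the coarsest one making all homomorphisms to finite solvable groups continuous. Let $H\leq F$ be finitely generated. Ribes and Zalesskii proved that its closure $\overline{H}$ satisfies $\rk\overline H\leq\rk H$ and is a free factor of an open subgroup \cite{RZ1994}; see also \cite{MSW2001}.

\begin{theorem}\label{t:closure}
Let $H$ be a finitely generated subgroup of $F$, and $\overline H$ be its closure in the prosolvable topology. Then either $\overline H=H$ or $\rk\overline H<\rk H$.
\end{theorem}

\begin{proof}
Solvable groups are closed under extensions, so the topology induced on an open subgroup is its own prosolvable topology. The same then holds for the retracts of an open subgroup, and in particular for $\overline H$. Hence $H$ maps onto every finite solvable quotient of the free group $\overline H$. If $\rk H\leq\rk\overline H$, then $H=\overline H$ by Theorem~\ref{t:dense}.
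\end{proof}

A finitely generated subgroup $H\leq F$ is \emph{compressed} when every finitely generated subgroup containing it has rank at least $\rk H$. Examples include the subgroups of rank at most 2 and the fixed subgroups of families of injective endomorphisms \cite{DV1996}.

\begin{corollary}\label{c:compressed}
Every compressed subgroup of $F$ is closed in the prosolvable topology. Consequently, it is a free factor of a subgroup of finite index on whose cosets $F$ acts through a solvable group.
\end{corollary}

\begin{remark}
Some condition on the rank is needed. If the free group on $\{x,y\}$ acts on five points through the alternating group, then a point stabilizer has rank 6 and is dense. Nor can the derived length be bounded in Theorem~\ref{t:dense}. Indeed, let $w\neq1$ lie in the $l$th derived subgroup of this free group, where $l\geq2$. Then $xw$ is not of the form $y^ix^{\pm1}y^j$, so $\langle xw,y\rangle$ is a proper subgroup. Yet it maps onto every quotient of derived length at most $l$.
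\end{remark}

\section{\texorpdfstring{$\omega$}{omega}-presented groups}
\label{s:omega}

In this section, $\varphi$ is an arbitrary endomorphism of $F$. We construct finite solvable quotients of the associated $\omega$-presented group (\S\ref{ss:periodic}) and use them to study its rank and freeness (\S\ref{ss:rank}).

\subsection{Invariant subgroups}
\label{ss:invariant}

Let $\widehat\varphi$ be the extension of $\varphi$ to the free profinite group $\widehat F$, and let $\widehat\varphi^\omega=\lim_k\widehat\varphi^{k!}$. The \emph{$\omega$-presented group} defined by $\varphi$ is
\begin{equation*}
G_\varphi=\img(\widehat\varphi^\omega),
\end{equation*}
which we view as a quotient of $\widehat F$. Note that $\widehat\varphi$ restricts to an automorphism of $G_\varphi$. For a profinite group $G$, we write $\dee(G)$ for its rank, that is, its least number of topological generators. We write $Q_{\var H}(G)$ for its maximal pro-$\var H$ quotient and $\Qsol(G)$ for its maximal prosolvable quotient.

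A homomorphism $\rho$ from $F$ to a finite group is \emph{periodic} if $\rho\varphi^e=\rho$ for some $e\geq1$. Since $\widehat\rho\,\widehat\varphi^\omega$ agrees on $F$ with $\rho\varphi^{k!}$ for large $k$, the periodic homomorphisms are precisely those that factor through $G_\varphi$ (cf.\ \cite[Proposition~3.2]{Almeida2013}). Theorem~\ref{t:dense} immediately sharpens the freeness test of \cite{GO2022a}.

\begin{corollary}\label{c:nonsingular}
Let $q$ be a prime, and assume that the incidence matrix of $\varphi$ is non-singular. If $Q_{\var N_q}(G_\varphi)$ is a free pro-$\var N_q$ group, then $\varphi$ is an automorphism.
\end{corollary}

\begin{proof}
For a prime $p$ not dividing the determinant, $(\zz/p\zz)^A$ is a quotient of $G_\varphi$. Hence $Q_{\var N_q}(G_\varphi)$ has rank $\card(A)$. Finitely generated profinite groups are Hopfian, so $Q_{\var N_q}(\widehat F)\to Q_{\var N_q}(G_\varphi)$ is an isomorphism. Thus every homomorphism $\rho$ from $F$ to a group in $\var N_q$ is periodic, and $\rho\varphi(F)=\rho(F)$. Now apply Theorem~\ref{t:dense}.
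\end{proof}

We call a subgroup $U\leq F$ \emph{invariant} if it is normal and $\varphi^{-1}(U)=U$. Then $\varphi$ induces an injective endomorphism of $F/U$. If $U$ has finite index, this is an automorphism, so $F\to F/U$ is periodic. Intersections of invariant subgroups are invariant. For an invariant subgroup $U$, let
\begin{equation*}
U^\sharp=\{u\in U : \varphi^k(u)\in[U,U]\text{ for some }k\geq0\}.
\end{equation*}
This subgroup is again invariant, and $U\subseteq U'$ implies $U^\sharp\subseteq U'^\sharp$. As $U/[U,U]$ is free Abelian, $U/U^\sharp$ is a torsion-free Abelian group. Define
\begin{equation*}
N_0=F,\qquad N_{j+1}=N_j^\sharp,\qquad \Gamma_j=F/N_j.
\end{equation*}
The group $\Gamma_j$ has a finite normal series with torsion-free Abelian factors. Hence $\zz[\Gamma_j]$ is an Ore domain \cite[Proposition~2.5]{COT2003}. We write $\rk_jX$ for the rank of a matrix $X$ over its division ring of fractions. Each $N_j$ contains $\bigcup_k\ker(\varphi^k)$.

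\begin{definition}
The endomorphism $\varphi$ is \emph{solvably faithful} if $\bigcap_jN_j=\bigcup_k\ker(\varphi^k)$.
\end{definition}

\begin{lemma}\label{l:shift}
Let $\varphi$ and $\chi$ be endomorphisms of free groups $F$ and $F'$ of finite rank. Suppose that $\varphi^m=\beta\alpha$ and $\chi=\alpha\beta$, where $m\geq1$, $\alpha\from F\to F'$ and $\beta\from F'\to F$. Then $G_\varphi\cong G_\chi$, and $\varphi$ is solvably faithful if and only if $\chi$ is.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\varphi^m$ changes neither $G_\varphi$ nor the subgroups $N_j$, so we assume $m=1$. The situation is then symmetric. The extensions of $\alpha$ and $\beta$ give maps between $G_\varphi$ and $G_\chi$ whose two composites are automorphisms, so these groups are isomorphic.

Since $\alpha\varphi=\chi\alpha$, an induction shows that $\alpha$ maps each $N_j$ into the corresponding subgroup for $\chi$. If $\chi$ is solvably faithful and $w\in\bigcap_jN_j$, then $\chi^k\alpha(w)=1$ for some $k$. Hence $\varphi^{k+1}(w)=\beta\chi^k\alpha(w)=1$.
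\end{proof}

\subsection{Periodic representations}
\label{ss:periodic}

Our aim is to replace $\Gamma_j$ by a finite quotient without changing the ranks of given matrices. The difficulty is that this must be done along a whole orbit of $\varphi$.

\begin{lemma}\label{l:ore}
For every matrix $X$ over $\zz[\Gamma_j]$, there is a non-zero $b\in\zz[\Gamma_j]$ with the following property. If $\rho$ is a complex representation of $\Gamma_j$ of degree $d$ and $\rho(b)$ is invertible, then $\rho(X)$ has rank $d\cdot\rk_jX$.
\end{lemma}

\begin{proof}
Let $r=\rk_jX$. Diagonalize $X$ over the division ring of fractions and clear denominators. We obtain square matrices $P,P',Q,Q'$ and non-zero elements $b_1,b_2,b_3$, all over $\zz[\Gamma_j]$, such that
\begin{equation*}
PXQ=\begin{pmatrix}b_1I_r&0\\0&0\end{pmatrix},\qquad P'P=b_2I,\qquad QQ'=b_3I.
\end{equation*}
Take $b=b_1b_2b_3$.
\end{proof}

Taking products, one element $b$ serves for any finite set of matrices.

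\begin{proposition}\label{p:periodic}
The following statements hold for every $j\geq0$.
\begin{enumerate}
\item[$(a_j)$] For every non-zero $b\in\zz[\Gamma_j]$, there are an invariant subgroup $U\supseteq N_j$ of finite index and a representation $\rho\from F/U\to\gl_d(\zz[\zeta])$, with $d\geq1$ and $\zeta$ a root of unity, such that $\det\rho\varphi^i(b)\neq0$ for all $i\geq0$.
\item[$(b_j)$] For every $s\in N_j\setminus N_{j+1}$, there is an invariant subgroup $U\supseteq N_j$ of finite index such that $s\notin U^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The trivial representation gives $(a_0)$. We show that $(a_j)$ implies $(b_j)$ in Step~1, and that $(b_0),\dots,(b_j)$ imply $(a_{j+1})$ in Steps~2 and~3.

\emph{Step 1.} By \eqref{e:chain}, the sequence $\rk_jJ_k$ is non-increasing in $k$. Choose $m$ with $\rk_jJ_m=\rk_jJ_{m+1}$. Since $s\notin N_{j+1}$, the vector $\nabla\varphi^m(s)$ is non-zero over $\zz[\Gamma_j]$. By Lemma~\ref{l:ore} and $(a_j)$, there are $U$ and $\rho$ such that, writing $\rho_i=\rho\varphi^i$:
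\begin{itemize}
\item the matrices $\rho_i(J_m)$ and $\rho_i(J_{m+1})$, for $i\geq0$, all have the same rank;
\item $\rho_i(\nabla\varphi^m(s))\neq0$ for all $i\geq0$.
\end{itemize}
As $\rho_i(J_{m+1})=\rho_{i+1}(J_m)\rho_i(J)$, right multiplication by $\rho_i(J)$ is injective on the row space of $\rho_{i+1}(J_m)$. For $k\geq m$, this space contains the rows of $\rho_{i+1}(\nabla\varphi^k(s))$, again by \eqref{e:chain}. Moreover,
\begin{equation*}
\rho_i(\nabla\varphi^{k+1}(s))=\rho_{i+1}(\nabla\varphi^k(s))\,\rho_i(J).
\end{equation*}
By induction on $k$, we get $\rho_i(\nabla\varphi^k(s))\neq0$ for all $i\geq0$ and $k\geq m$. In particular $\varphi^k(s)\notin[U,U]$ for all $k\geq m$, so $s\notin U^\sharp$.

\emph{Step 2.} Let $b\in\zz[\Gamma_{j+1}]$ be non-zero. Lift it to an element of $\zz[F]$, also denoted by $b$, whose support $S$ maps injectively to $\Gamma_{j+1}$. Each element $s=g^{-1}g'$, with $g\neq g'$ in $S$, lies in $N_i\setminus N_{i+1}$ for a unique $i\leq j$, which we call its level. Using $(b_i)$ and taking intersections, choose for each $i\leq j$ an invariant subgroup $U_i\supseteq N_i$ of finite index such that $U_i^\sharp$ contains none of the elements of level $i$. Let
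\begin{equation*}
U=\bigcap_{i\leq j}U_i,\qquad E=F/U^\sharp,\qquad L=U/U^\sharp.
\end{equation*}
Then $U^\sharp\supseteq N_{j+1}$, and $L$ is a free Abelian group of finite rank.

We claim that right multiplication by $b$ is injective on $\zz[E]$. Choose homomorphisms $\psi_i\from U_i\to\rr$ with kernel $U_i^\sharp$. Using coset representatives, choose functions $h_i\from F\to\rr$ such that $h_i(ux)=\psi_i(u)+h_i(x)$ for $u\in U_i$. Then $h=(h_0,\dots,h_j)$ is well defined on $E$, and we compare its values lexicographically. Let $s$ have level $i$, and let $x\in F$. For $i'<i$, we have $s\in N_{i'+1}\subseteq U_{i'}^\sharp$, so $h_{i'}(xs^{\pm1})=h_{i'}(x)$. On the other hand,
\begin{equation*}
h_i(xs^{\pm1})=h_i(x)\pm\psi_i(xsx^{-1}),\qquad \psi_i(xsx^{-1})\neq0.
\end{equation*}
Hence one of $h(xs)$ and $h(xs^{-1})$ exceeds $h(x)$.

Let $T$ be the support of a non-zero element $b'\in\zz[E]$, and let $x\in TS$ maximize $h$. Suppose that $x=tg=t'g'$ with $t,t'\in T$ and $g\neq g'$ in $S$. For $s=g^{-1}g'$, both $xs=tg'$ and $xs^{-1}=t'g$ belong to $TS$, contradicting maximality. Thus $x$ is a product in only one way, and $b'b\neq0$. This proves the claim.

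\emph{Step 3.} The ring $\zz[E]$ is a free left module over the commutative domain $\zz[L]$, with basis any transversal of $U$ in $F$. Let $\Delta(b)\in\zz[L]$ be the determinant of right multiplication by $b$. It is non-zero by Step~2. Let $M$ be the injective endomorphism of $L$ induced by $\varphi$. Since $\varphi$ maps transversals to transversals, we have
\begin{equation*}
\Delta(\varphi^i(b))=M^i(\Delta(b))\qquad(i\geq0).
\end{equation*}

We write $L$ additively. Let $p$ be a large prime not dividing $\det M$. The order $\nu$ of $L/(p-M)L$ is congruent to $\pm\det M$ modulo $p$, so it is coprime to $p$. The non-zero vectors of $(p-M)L$ become arbitrarily long as $p$ grows. We may therefore assume that the support of $\Delta(b)$ maps injectively to $L/(p-M)L$. Some complex character $\theta$ of this finite group then satisfies $\theta(\Delta(b))\neq0$. We have $\theta M=\theta^p$, and raising roots of unity to the power $p$ defines an automorphism of the $\nu$th cyclotomic field. Hence $\theta(M^i(\Delta(b)))\neq0$ for all $i\geq0$.

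Let $\rho$ be the representation of $E$ obtained by applying $\theta$ to the matrices of right multiplication. Then $\det\rho\varphi^i(b)\neq0$ for all $i\geq0$. Finally, let $W$ consist of those $u\in U$ whose image in $L$ is sent into $\nu L$ by some power of $M$. This is an invariant subgroup of finite index containing $N_{j+1}$. The character $\theta$ is trivial on $W$, because $\theta M^k=\theta^{p^k}$ has the same kernel as $\theta$. Since $W$ is normal, $\rho$ factors through $F/W$. This proves $(a_{j+1})$.
\end{proof}

\begin{corollary}\label{c:separate}
Every element of $F\setminus\bigcap_jN_j$ lies outside some invariant subgroup $W$ such that $F/W$ is finite and solvable.
\end{corollary}

\begin{proof}
Let $s\in N_j\setminus N_{j+1}$ and take $U$ as in $(b_j)$. Let $M$ be the endomorphism induced by $\varphi$ on $L=U/U^\sharp$. Choose a prime $p$ dividing neither $\det M$ nor the image of $s$ in $L$, and let $W$ be the preimage of $pL$ in $U$.
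\end{proof}

\subsection{Rank and freeness}
\label{ss:rank}

We need two known results about the rank of a matrix $X$ over Linnell's division ring $\mathcal D(F)\supseteq\qq[F]$, which coincides with its von Neumann rank.

\begin{theorem}[Jaikin-Zapirain \cite{JZ2024}]\label{t:jz}
If $w_1,\dots,w_n$ is a basis of a compressed subgroup of $F$, then $\nabla w_1,\dots,\nabla w_n$ are left linearly independent over $\mathcal D(F)$.
\end{theorem}

\begin{theorem}\label{t:approx}
Let $(K_j)_j$ be a descending chain of normal subgroups of $F$ with trivial intersection, such that each $F/K_j$ has a finite normal series with torsion-free Abelian factors. For every matrix $X$ over $\zz[F]$ and all large $j$, the rank of $X$ over the division ring of fractions of $\zz[F/K_j]$ equals its rank over $\mathcal D(F)$.
\end{theorem}

The latter is L\"uck approximation along amenable quotients \cite{Schick2001}, combined with the fact that for the groups $F/K_j$, the von Neumann rank is the rank over the division ring of fractions \cite[Chapter~10]{Luck2002}. An algebraic proof is given in \cite{JZ2021}.

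\begin{theorem}\label{t:omega}
If $\varphi$ is solvably faithful, then $\dee(\Qsol(G_\varphi))=\dee(G_\varphi)$. Moreover, $G_\varphi$ is a free profinite group if and only if $\Qsol(G_\varphi)$ is a free prosolvable group.
\end{theorem}

\begin{proof}
Among all factorizations $\varphi^m=\beta\alpha$ through a free group $F'$ of finite rank, with $m\geq1$, choose one for which the rank $n$ of $F'$ is least. Let $\chi=\alpha\beta$. The map $\varphi^{2m}=\beta\chi\alpha$ factors through every subgroup containing $\chi(F')$. Therefore $\chi(F')$ is compressed of rank $n$, and $\chi$ is injective because $F'$ is Hopfian. By Lemma~\ref{l:shift}, we may replace $\varphi$ by $\chi$. We thus assume that $\varphi$ is injective with compressed image, that $\card(A)=n$, and that $\bigcap_jN_j=1$.

By Theorems~\ref{t:jz} and~\ref{t:approx}, we have $\rk_jJ=n$ for some $j$. Lemma~\ref{l:ore} and Proposition~\ref{p:periodic} give an invariant subgroup $U\supseteq N_j$ of finite index, and a representation $\rho$ of $Q=F/U$ over $\zz[\zeta]$, such that $\det\rho\varphi^i(J)\neq0$ for all $i$. Choose $e\geq1$ such that $\varphi^e$ induces the identity on $Q$. By \eqref{e:chain}, $\det\rho(J_e)\neq0$. Reducing modulo a maximal ideal that avoids this determinant, we get a non-zero finite $Q$-module $V$ such that $J_e$ acts bijectively on $V^A$.

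The homomorphisms $F\to V\rtimes Q$ lifting $F\to Q$ correspond to derivations, and hence to elements of $V^A$. Composition with $\varphi^e$ acts on them as $J_e$ does, so it permutes them. All of these $\card(V)^n$ homomorphisms are therefore periodic. As $V\rtimes Q$ is solvable, they factor through $\Qsol(G_\varphi)$. A homomorphism from a profinite group of rank $r$ to $Q$ has at most $\card(V)^r$ continuous lifts to $V\rtimes Q$. Consequently,
\begin{equation*}
n\leq\dee(\Qsol(G_\varphi))\leq\dee(G_\varphi)\leq n.
\end{equation*}

Suppose now that $\Qsol(G_\varphi)$ is free prosolvable. It has rank $n$, so the surjection $\Qsol(\widehat F)\to\Qsol(G_\varphi)$ is an isomorphism by the Hopfian property. Hence every homomorphism from $F$ to a finite solvable group is periodic, and $\varphi(F)$ maps onto every finite solvable quotient of $F$. By Theorem~\ref{t:dense}, $\varphi$ is an automorphism, and $G_\varphi=\widehat F$. The converse is clear.
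\end{proof}

\subsection{Simple quotients of a perfect example}
\label{ss:perfect}

Let $\psi$ be the endomorphism of the free group on $\{0,1\}$ defined by $\psi(0)=010^{-1}1^{-1}$ and $\psi(1)=0$, and let $P=G_\psi$. It is shown in \cite[\S3.5]{GO2022b} that $P$ is perfect and non-trivial. Thus both conclusions of Theorem~\ref{t:omega} can fail without its hypothesis. The same section asks whether $P$ maps onto $\spl_2(\ff_{2^n})$ for all $n\geq2$, and reports a computer verification for $n\leq12$.

\begin{proposition}\label{p:sl2}
For every $n\geq2$, the group $\spl_2(\ff_{2^n})$ is a continuous homomorphic image of $P$.
\end{proposition}

\begin{proof}
Let $q=2^n$. We use three classical facts about a pair $(u,v)$ in $\spl_2(\ff_q)$ and its traces $(x,y,z)=(\tr u,\tr v,\tr uv)$ \cite{Macbeath1969}. Every triple in $\ff_q^3$ occurs. We have $\tr uv^{-1}=xy+z$ and $\tr uvu^{-1}v^{-1}=x^2+y^2+z^2+xyz$. If the last trace is non-zero, then the triple determines the pair up to conjugacy in $\gl_2(\overline{\ff}_q)$.

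Let $T=(\ff_q\setminus\{0,1\})\times\ff_q^\times$. Say that $(u,v)$ has type $(c,y)\in T$ when $\tr u=cy^2$ and $\tr v=\tr uv^{-1}=y$. In that case $z=xy+y$, so
\begin{equation*}
\tr uvu^{-1}v^{-1}=x^2+xy^2=(1+c^{-1})(cy^2)^2\neq0.
\end{equation*}
Composition with $\psi$ replaces $(u,v)$ by $(u',v')=(uvu^{-1}v^{-1},u)$. Since $u'v'^{-1}$ is conjugate to $u^{-1}$, the new pair has type $(1+c^{-1},cy^2)$. This formula defines an injective map from $T$ to itself, hence a permutation. So some iterate of a pair of type $(c,y)$ is conjugate to that pair. The conjugating matrix has finite order, and thus the pair defines a periodic homomorphism.

Take $y=\xi+\xi^{-1}$, where $\xi\in\ff_{q^2}^\times$ has order $q+1$, and take any $c\neq0,1$. Then $\langle u,v\rangle$ is a quotient of $P$, so it is perfect, and $v$ has order $q+1$. By Dickson's theorem \cite[II.8.27]{Huppert1967}, a non-solvable subgroup of $\spl_2(\ff_q)$ is isomorphic to $\spl_2(\ff_{2^m})$ for some $m\leq n$. Elements of this group have order at most $2^m+1$, so $m=n$.
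\end{proof}

\section{Maximal subgroups of free profinite monoids}
\label{s:max}

By a \emph{substitution} we mean an endomorphism of the free monoid $A^*$ which sends no letter to the empty word. We also view it as an endomorphism of $F$. We show that substitutions are solvably faithful, draw the consequences for Sch\"utzenberger groups, and end with examples.

\subsection{Positive words}
\label{ss:positive}

Say that a normal subgroup $N$ of $F$ \emph{separates positive words} if $A^*$ maps injectively to $F/N$. The next lemma bounds the depth of an element in the derived series of $N$. The bound depends on the number of sign changes of the element, but not on its length.

\begin{lemma}\label{l:polygon}
For every $s\geq1$ there is an integer $i$ with the following property. Let $N$ be a normal subgroup of $F$ that separates positive words, and let $w$ be a product of $s$ elements of $A^*\cup(A^*)^{-1}$. If $w$ belongs to the $i$th derived subgroup $N^{(i)}$, then $w=1$.
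\end{lemma}

\begin{proof}
Let $w\in N$, and let $Y$ be the Cayley graph of $F/N$. This graph has no directed cycles, and two directed paths with the same endpoints coincide. The loop traced by $w$ is made of $s$ simple directed paths $P_1,\dots,P_s$, each traversed forward or backward. If two of these paths have two vertices in common, then they visit them in the same order and agree between them. Thus every non-empty intersection of two of the paths is a path.

Mark the endpoints of the paths and of their pairwise intersections. At most $s^2+s$ vertices are marked, and every other vertex of the graph $Z=\bigcup_kP_k$ has degree 2 in $Z$. The marked vertices cut $Z$ into arcs, and each $P_k$ consists of at most $s^2+s$ of them. A spanning tree of $Z$ omits at most one edge from each arc. Extend such a tree to a spanning tree of $Y$. In the corresponding basis of $N=\pi_1(Y)$, the element $w$ has length at most $R=s(s^2+s)$.

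The free group of rank $R$ is residually solvable. So there is $i$ such that its $i$th derived subgroup contains no non-trivial element of length at most $R$. The basis elements occurring in $w$ generate a retract of $N$ of rank at most $R$, so this $i$ has the required property.
\end{proof}

\begin{theorem}\label{t:positive}
Every substitution $\varphi$ is solvably faithful. The kernel of the natural map $F\to\Qsol(G_\varphi)$ is $\bigcup_k\ker(\varphi^k)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Corollary~\ref{c:separate}. For the first, we use induction on $\card(A)$. Suppose that $\varphi$ is not injective on $A^*$. By the defect theorem \cite[Theorem~1.2.5]{Lothaire1983}, we can write $\varphi=\beta\alpha$ with non-erasing morphisms $\alpha\from A^*\to B^*$ and $\beta\from B^*\to A^*$, where $\card(B)<\card(A)$. The induction hypothesis applies to $\alpha\beta$, and Lemma~\ref{l:shift} concludes. We may thus assume that $\varphi$ is injective on $A^*$.

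We claim that $N_2$ separates positive words. The images of a non-empty positive word under the powers of $\varphi$ are non-empty and positive, so they do not lie in $[F,F]$. Hence $N_1$ contains no such word, and all directed paths in the Cayley graph of $F/N_1$ are simple. Let $u,v\in A^*$ be congruent modulo $N_2$. For some $k$, we have $\varphi^k(u)\varphi^k(v)^{-1}\in[N_1,N_1]$, so $\varphi^k(u)$ and $\varphi^k(v)$ trace the same 1-chain in this graph. A simple directed path is determined by its starting point and its 1-chain. Therefore $\varphi^k(u)=\varphi^k(v)$, and $u=v$ as claimed.

Next, every element of $N_{2+i}$ is sent into $N_2^{(i)}$ by some power of $\varphi$. This follows by induction on $i$, since $\varphi$ preserves $N_2^{(i)}$ and some image of an element of $N_{3+i}$ is a finite product of commutators of elements of $N_{2+i}$.

Now let $w\in\bigcap_jN_j$. Write $w$ as a product of $s$ elements of $A^*\cup(A^*)^{-1}$, and let $i$ be given by Lemma~\ref{l:polygon}. Choose $k$ such that $\varphi^k(w)\in N_2^{(i)}$. As $\varphi$ is a substitution, $\varphi^k(w)$ is also a product of $s$ elements of $A^*\cup(A^*)^{-1}$. Hence $\varphi^k(w)=1$.
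\end{proof}

\begin{corollary}\label{c:torus}
If a substitution $\varphi$ is injective on $F$, then its mapping torus $\langle F,t\mid twt^{-1}=\varphi(w),\ w\in F\rangle$ is residually a finite solvable group.
\end{corollary}

\begin{proof}
An element in which $t$ has non-zero exponent sum survives in a finite cyclic quotient. Any other non-trivial element is conjugate to some $w\in F\setminus\{1\}$. By Theorem~\ref{t:positive} and Corollary~\ref{c:separate}, $w$ survives in a finite solvable quotient $F/W$ on which $\varphi$ induces an automorphism. The mapping torus maps to the semidirect product of $F/W$ with the cyclic group generated by this automorphism.
\end{proof}

\subsection{Solvable quotients of Sch\"utzenberger groups}
\label{ss:schutz}

Let $\varphi$ be a primitive substitution and $G(\varphi)$ be the Sch\"utzenberger group of its shift space. If this shift space is periodic, then $G(\varphi)$ is free profinite of rank 1 \cite[Theorem~7.5]{AV2006}. Otherwise, $G(\varphi)\cong G_{\varphi'}$ for a return substitution $\varphi'$ of $\varphi$, and we even have $G(\varphi)\cong G_\varphi$ when $\varphi$ is proper \cite[Theorems~6.2 and~6.4]{Almeida2013}.

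\begin{theorem}\label{t:main}
Let $\varphi$ be a primitive substitution.
\begin{enumerate}
\item The groups $G(\varphi)$ and $\Qsol(G(\varphi))$ have the same rank.
\item The group $G(\varphi)$ is free profinite if and only if $\Qsol(G(\varphi))$ is free prosolvable.
\end{enumerate}
\end{theorem}

\begin{proof}
The periodic case is clear. In the aperiodic case, a return substitution $\varphi'$ is solvably faithful by Theorem~\ref{t:positive}, so Theorem~\ref{t:omega} applies to $G_{\varphi'}$.
\end{proof}

\subsection{Examples}
\label{ss:examples}

The following examples compare our results with their nilpotent counterparts.

\begin{example}
The substitution $\varphi\from0\mapsto00011,\ 1\mapsto001$ is primitive and proper. Its incidence matrix has determinant $-1$ and irrational eigenvalues, so $\varphi$ is aperiodic. By \cite[\S3.4]{GO2022b}, the maximal pronilpotent quotient of $G(\varphi)$ is free pronilpotent of rank 2. Accordingly, $\varphi(F)$ is dense in the pronilpotent topology, although it has the same rank as $F$.

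Now send $0$ to a 3-cycle and $1$ to a transposition in the symmetric group on three points. Then $\varphi(0)$ is sent to the identity, so $\varphi(F)$ does not map onto this group. By Corollary~\ref{c:nonsingular}, $Q_{\var N_3}(G(\varphi))$ is not free pro-$\var N_3$. Thus Theorem~\ref{t:closure} and the second part of Theorem~\ref{t:main} have no nilpotent analogs.
\end{example}

\begin{example}
Let $\tau\from0\mapsto01,\ 1\mapsto10$ be the Thue--Morse substitution. The group $G(\tau)$ has rank 3 \cite[Theorem~7.7]{Almeida2013}, whereas its maximal pronilpotent quotient has rank 2 \cite[\S4.5]{GO2022b}. So the first part of Theorem~\ref{t:main} has no nilpotent analog either.

The substitution $\tau$ is injective on $F$. By Corollary~\ref{c:torus}, the group
\begin{equation*}
\langle a,b,t\mid tat^{-1}=ab,\ tbt^{-1}=ba\rangle
\end{equation*}
is residually a finite solvable group. This corrects a side remark, made without proof in the introduction of \cite{BS2009}, that this group is not residually solvable. The results of that paper are not affected.
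\end{example}

\begin{example}
The substitution $0\mapsto120,\ 1\mapsto121,\ 2\mapsto200$ has a Sch\"utzenberger group whose nilpotent quotients are all cyclic \cite[\S4.5]{GO2022b}. One of its return substitutions is $0\mapsto0011,\ 1\mapsto01$. This is injective on the free group, because the two images do not commute. By Theorem~\ref{t:positive}, the maximal prosolvable quotient of the Sch\"utzenberger group contains a dense free subgroup of rank 2.
\end{example}

Theorem~\ref{t:main} says that solvable quotients distinguish a Sch\"utzenberger group from a free profinite group whenever the two differ. We do not know whether they also distinguish Sch\"utzenberger groups from one another.

\begin{question}
Let $\varphi$ and $\psi$ be primitive substitutions with $\Qsol(G(\varphi))\cong\Qsol(G(\psi))$. Must $G(\varphi)$ and $G(\psi)$ be isomorphic?
\end{question}

\end{document}
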